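\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\tarrow}{\Longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Ex}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Collision rank of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Krushkal proved that groups of finite collision rank are good for topological $4$-manifolds, and that the derived topological full group of a Sturmian system has collision rank two if the partial quotients of the slope are unbounded. We show that the rank is two for every irrational slope, and more generally for every minimal aperiodic subshift whose complexity function has a divergent sum of reciprocals. This does not extend to all minimal subshifts: we construct one of polynomial complexity for which the rank is at least three. We also show that the groups of finite collision rank form a proper subclass of the amenable groups.
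\end{abstract}
\maketitle

\section{Introduction}

A group is good if Freedman's disk embedding theorem \cite{F0} holds for $4$-manifolds with that fundamental group. For many years the known good groups were those of the class $\SG$ of subexponentially amenable groups \cite{F1,FT,KQ}. Krushkal \cite{K1} went beyond $\SG$ by means of a combinatorial invariant, the collision rank $\crk(G)$. He proved that $G$ is good when $\crk(G)$ is finite, and that the commutator subgroup $G_\alpha=[[T_\alpha]]'$ of the topological full group of the Sturmian subshift of slope $\alpha$ has rank two, provided that the partial quotients of $\alpha$ are unbounded \cite[Theorems 1.1 and 1.2]{K1}.

The computation in \cite{K1} needs arbitrarily high powers in the language. It therefore says nothing about badly approximable slopes, and in particular about the Fibonacci subshift. Our first result removes the restriction on the slope.

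\begin{theorem}\label{thm:sturmian}
For every irrational $\alpha\in(0,1)$, the group $G_\alpha$ has collision rank two. It is a finitely generated infinite simple amenable group outside $\SG$.
\end{theorem}

The second sentence is due to Matui \cite{M1}, Juschenko--Monod \cite{JM} and Grigorchuk--Medynets \cite{GM}. The first is a special case of the next theorem, in which $\mathcal L_n(X)$ is the set of words of length $n$ occurring in $X$.

\begin{theorem}\label{thm:complexity}
Let $(X,T)$ be a minimal aperiodic subshift such that
\begin{equation}\label{eq:complexity}
 \sum_{n\geq1}\frac1{|\mathcal L_n(X)|}=\infty .
\end{equation}
Then $\crk(\Lambda)=2$ whenever $[[T]]'\leq\Lambda\leq[[T]]$.
\end{theorem}

Condition \eqref{eq:complexity} holds if $|\mathcal L_n(X)|=O(n\log n)$. Thus it covers primitive substitution subshifts, linearly recurrent subshifts and the natural codings of minimal interval exchanges. Theorem \ref{thm:complexity} and the results of \cite{K1} suggest that the rank might be two for every minimal subshift, just as amenability holds for all of them. This is false.

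\begin{theorem}\label{thm:three}
There is a minimal aperiodic subshift $(X,T)$, with $|\mathcal L_n(X)|$ bounded by a polynomial in $n$, such that $\crk([[T]]')\geq3$.
\end{theorem}

Krushkal has recently proved, by a different argument, that all amenable groups are good \cite{K2}. So the groups above are already known to be good; what is new here is the information on their collision rank, which \cite{K2} does not address. In Section \ref{sec:properties} we determine how the two criteria compare: finite collision rank implies amenability, while among amenable groups the rank takes every value, including $\infty$. We do not decide whether the rank in Theorem \ref{thm:three} is finite, or whether \eqref{eq:complexity} is the exact threshold for rank two.

As in \cite{K1}, the first collision in the proof of Theorem \ref{thm:complexity} lands in a half-orbit stabilizer, but it is found in another way. Rather than count the cosets of all products of a given length, we follow one labeled tree. The orbit cocycle maps this tree to a Hilbert space. By Markov convexity, an inequality of Lee--Naor--Peres \cite{LNP} originating in Bourgain's work \cite{Bo}, the branches of the image cannot separate at linear speed on all scales. On a scale where they stay close, few points of the orbit change sides, and two branches must give the same coset.

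For Theorem \ref{thm:three} we use a Toeplitz sequence in which the position modulo a large power of two can be read in a short window. This allows a labeling to move points across any prescribed cut on all scales at once, each scale acting only near a set of small density. An extension of lamplighter type shows that a chain of length two would have to produce a cut. The construction borrows three ideas from theoretical computer science: Schulman's tree codes \cite{S}, hierarchical simulation in the manner of G\'acs \cite{Ga}, and computation with controlled reversible gates, which has been applied to groups of symbolic dynamics in \cite{BKS,CS}.

Section \ref{sec:rank} recalls the collision rank and gives a probabilistic way to avoid collisions. Theorems \ref{thm:sturmian} and \ref{thm:complexity} are proved in Sections \ref{sec:dynamics} and \ref{sec:sturmian}, and Theorem \ref{thm:three} in Sections \ref{sec:toeplitz} and \ref{sec:three}. Section \ref{sec:properties} contains the comparison with amenability.

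\section{Collision rank}\label{sec:rank}

We use the terminology of \cite{K1}. A \emph{label set} in a group $G$ is a finite symmetric set containing $1$, and $T_h$ is the rooted trivalent tree of height $h$. Vertices are \emph{incomparable} if neither is an ancestor of the other. If the edges from the root to $v$ carry the labels $a_1,\ldots,a_k$, then $p(v)=a_k\cdots a_1$.

\begin{definition}[\cite{K1}]
For label sets $A$ and $B$, the relation $A\tarrow B$ means that, for some $h$, each labeling of the edges of $T_h$ by $A$ has incomparable vertices $v,w$ with $p(v)p(w)^{-1}\in B$. The \emph{collision rank} $\crk(G)\in\Nzero\cup\{\infty\}$ is the infimum of those $r$ for which every label set $A_0$ begins a chain $A_0\tarrow\cdots\tarrow A_r=\{1\}$.
\end{definition}

The rank does not increase on passing to subgroups or quotients, and a solvable group of derived length $d$ has rank at most $d$ \cite[Proposition 6.1]{K1}. If a label set $C$ generates a finite group, then $C\tarrow\{1\}$ by the pigeonhole principle.

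Our lower bounds come from random labelings. A \emph{strategy} of length $h$ with values in $A$ consists of a finite alphabet $\Sigma$ and a map $a$ from the nonempty words of length at most $h$ over $\Sigma$ to $A$. We put
\[
 p(\sigma_1\cdots\sigma_k)=a(\sigma_1\cdots\sigma_k)\cdots a(\sigma_1\sigma_2)\,a(\sigma_1).
\]
The following lemma is a variant of the probabilistic construction of tree codes \cite{S}.

\begin{lemma}\label{lem:selection}
Let $A,B$ be label sets and $n_0\geq1$. Suppose that for every $h$ there is a strategy of length $h$ with values in $A$ such that
\[
 \Pr\bigl[\,p(uv)p(uw)^{-1}\in B\,\bigr]\leq100^{-n}
\]
for all $n\geq n'\geq n_0$ and all words $u$ with $|u|+n\leq h$, where $v\in\Sigma^n$ and $w\in\Sigma^{n'}$ are independent and uniform. Then $A^{n_0}\not\tarrow B$.
\end{lemma}

\begin{proof}
Grouping the letters in blocks of $n_0$, we may assume $n_0=1$. Fix $h$. When the edges of a rooted tree are labeled by $\Sigma$, each vertex carries the word read from the root. We claim that if $|u|+k\leq h$, there is a random labeling of the complete ternary tree of height $k$ such that
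\begin{enumerate}
\item no two incomparable vertices carry words $v,w$ with $p(uv)p(uw)^{-1}\in B$;
\item a given vertex of depth $n$ carries a given word with probability at most $(2/|\Sigma|)^n$.
\end{enumerate}
This is trivial for $k=0$. For the inductive step, label the root edges by independent uniform letters $\sigma_1,\sigma_2,\sigma_3$, and attach independent labelings of height $k-1$ for the words $u\sigma_j$. Consider vertices of depths $n\geq n'$ in different subtrees. The joint law of their words is at most $2^{n+n'-2}$ times the uniform law, so they violate (1) with probability at most $2^{n+n'-2}10^{-n-n'}$. Hence (1) fails with probability at most
\[
 3\Bigl(\sum_{n\geq1}6^{n-1}10^{-n}\Bigr)^2=\frac3{16}.
\]
Condition on (1). This at most doubles probabilities, so (2) holds as well.

Take $u$ empty and $k=h$. Applying the map $a$ and restricting to a copy of $T_h$ gives an $A$-labeling with no collision in $B$.
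\end{proof}

\section{Subshifts and topological full groups}\label{sec:dynamics}

Let $(X,T)$ be a minimal aperiodic subshift, with $(Tx)_i=x_{i+1}$. An element $g$ of the topological full group $[[T]]$ is a homeomorphism of the form $g(z)=T^{c_g(z)}z$ with $c_g\colon X\to\Z$ continuous. It preserves every $T$-invariant probability measure $\mu$. The identity $c_{gk}=c_g\circ k+c_k$ therefore gives
\begin{equation}\label{eq:isometry}
 \|c_f-c_g\|=\|c_{fg^{-1}}\|\qquad\text{in }L^2(X,\mu).
\end{equation}
For $x\in X$, let $H_x$ be the stabilizer in $[[T]]$ of the half-orbit $P_x=\{T^jx:j\geq0\}$. This subgroup is locally finite \cite{P,GPS}; see \cite[Theorem 2.2]{GM}.

\subsection{Trees in Hilbert space}
We need the following form of the Markov convexity of Hilbert space \cite{LNP}, and we include its short proof.

\begin{lemma}\label{lem:markov}
Let $f$ map the vertices of the complete binary tree of height $2^N$ to a Hilbert space, with adjacent vertices mapped at distance at most $D$. For $0\leq k<N$ put
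\[
 \beta_k=4^{-k}\min_u\Ex\,\|f(v)-f(w)\|^2,
\]
where $u$ ranges over the vertices of depth at most $2^N-2^k$, and $v,w$ are independent uniform descendants of $u$ at distance $2^k$. Then $\sum_k\beta_k\leq8D^2$.
\end{lemma}

\begin{proof}
Let $(v_t)$ be a uniform random path from the root to a leaf. Let $E_k\in[0,D^2]$ be the average of $4^{-k}\Ex\|f(v_{t+2^k})-f(v_t)\|^2$ over the multiples $t$ of $2^k$ in $[0,2^N)$. Write $a,b$ for the increments of $f$ over the two halves of a dyadic time interval of length $2^{k+1}$. By the parallelogram law, $E_k-E_{k+1}$ is the average of $4^{-k-1}\Ex\|b-a\|^2$ over these intervals. Given the path up to the middle vertex $u$, the vector $a$ is fixed. So the conditional expectation of $\|b-a\|^2$ is at least the variance of $b$, which is $\frac12\Ex\|f(v)-f(w)\|^2$. Thus $E_k-E_{k+1}\geq\beta_k/8$, and we sum over $k$.
\end{proof}

\subsection{Two collision stages}
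Write $U_n(x)=\{z\in X:z[-n,n]=x[-n,n]\}$.

\begin{proposition}\label{prop:upper}
Suppose that $X$ has an invariant probability measure $\mu$ with
\begin{equation}\label{eq:recurrence}
 \sup_{x\in X}\ \sum_{n\geq1}\mu(U_n(x))=\infty .
\end{equation}
Then $\crk([[T]])\leq2$.
\end{proposition}

\begin{proof}
If the language contains arbitrarily high powers of nonempty words, the conclusion is \cite[Proposition 4.4]{K1}. So assume that it contains no $e$th power, where $e\geq2$.

Let $A$ be a label set. Choose integers $D\geq1$ and $\rho\geq0$ such that, for $a\in A$, we have $|c_a|\leq D$ and $c_a(z)$ depends only on $z[-\rho,\rho]$. Put $L=4D+\rho$. Fix $\delta\in(0,1)$ with $(12D/\delta)^\delta\leq\sqrt2$. Then
\begin{equation}\label{eq:subsets}
 \text{a set of size $4Dn$ has at most $2^{n-1}$ subsets of size at most $\delta n$}.
\end{equation}
This is clear for $n=1$, and for $n\geq2$ the number of subsets is at most $(12D/\delta)^{\delta n}\leq2^{n/2}$. Since $\mu(U_n(x))$ is nonincreasing in $n$, by \eqref{eq:recurrence} we may choose $x$ and $N$ with
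\begin{equation}\label{eq:choice}
 \sum_{k=0}^{N-1}2^k\mu(U_{2^kL}(x))>192\,eD^2\delta^{-3}.
\end{equation}
Put $h=2^N+1$ and $C=H_x\cap A^{2h}$. The label set $C$ generates a finite group, so it suffices to prove $A\tarrow C$.

Suppose that some $A$-labeling of $T_h$ has no collision in $C$. On the binary tree below a child of the root, define $f(v)=c_{p(v)}\in L^2(X,\mu)$. By \eqref{eq:isometry}, Lemma \ref{lem:markov} applies to $f$. We estimate $\beta_k$ from below.

Put $n=2^k$ and $I=[-2Dn,2Dn)\cap\Z$. Fix a vertex $u$ and a descendant $w$ at distance $n$. For each descendant $v$ of $u$ at distance $n$, put $g=p(v)p(w)^{-1}\in A^{2n}$ and
\[
 Q_v=\{j\in\Z:T^jx\in P_x\mathbin{\triangle}g^{-1}P_x\}\subseteq I .
\]
If $Q_v=Q_{v'}$ then $p(v)p(v')^{-1}\in H_x$, and so $v=v'$. By \eqref{eq:subsets}, at least half of the $2^n$ vertices $v$ satisfy $|Q_v|>\delta n$. Take such a $v$. For $j\in Q_v$, the number $|c_g(T^jx)|$ is at least $j+1$ if $j\geq0$, and at least $|j|$ if $j<0$. Hence
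\begin{equation}\label{eq:energy}
 \sum_{j\in I}c_g(T^jx)^2\ \geq\ \sum_{i=1}^{|Q_v|}(i/2)^2\ \geq\ \frac{\delta^3n^3}{12}.
\end{equation}
While $g$ is evaluated factor by factor, a trajectory starting in $I$ stays in $[-4Dn,4Dn]$. So the left side of \eqref{eq:energy} depends only on $x[-Ln,Ln]$, and \eqref{eq:energy} holds for every point of $U=U_{Ln}(x)$ in place of $x$.

If $T^iU$ meets $T^jU$ for some $i<j$ in $I$, then $x[-Ln,Ln]$ has period $j-i$, which forces $e(j-i)>8Dn$. Thus no point lies in more than $e$ of the sets $T^jU$, $j\in I$. Integrating \eqref{eq:energy} over $U$ gives
\[
 e\,\|f(v)-f(w)\|^2=e\,\|c_g\|^2\geq\mu(U)\,\delta^3n^3/12 .
\]
It follows that $\beta_k\geq\delta^3\,2^k\mu(U_{2^kL}(x))/(24e)$. Now \eqref{eq:choice} contradicts Lemma \ref{lem:markov}.
\end{proof}

\section{Sturmian groups}\label{sec:sturmian}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
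Let $\mu$ be any invariant probability measure. By the Cauchy--Schwarz inequality,
\[
 \int_X\mu(U_n(x))\,d\mu(x)=\sum_{w\in\mathcal L_{2n+1}(X)}\mu([w])^2\geq\frac1{|\mathcal L_{2n+1}(X)|}.
\]
Since $|\mathcal L_n(X)|$ is nondecreasing, \eqref{eq:complexity} implies \eqref{eq:recurrence}. Hence $\crk(\Lambda)\leq2$.

The lower bound is the one in \cite{K1}, and it holds for every minimal aperiodic subshift. The group $[[T]]'$ contains the lamplighter group \cite[Theorem 2.4]{M2}, and therefore a free monoid of rank three. Such a group has collision rank at least two \cite[Lemma 2.5]{K1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sturmian}]
A Sturmian subshift has $n+1$ words of length $n$ \cite{MH}, so Theorem \ref{thm:complexity} gives $\crk(G_\alpha)=2$. The remaining assertions hold for every minimal aperiodic subshift, by \cite[Theorems 4.9 and 5.4]{M1}, \cite[Theorem A]{JM} and \cite[Proposition 2.4]{GM}.
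\end{proof}

\section{Strategies over a Toeplitz sequence}\label{sec:toeplitz}

We now turn to Theorem \ref{thm:three}. Intervals in this section and the next are intervals of integers. Elements of $\Z$ are called \emph{sites}. We imagine a particle on each site, and permutations of $\Z$ move the particles. A \emph{cut} is a set $S\subseteq\Z$ with $S\mathbin{\triangle}\Nzero$ finite. It \emph{separates} two sites if it contains exactly one of them.

\subsection{The sequence}
Put $K=2000$. The $d$th \emph{digit} of $z\in\Z$ is $\lfloor z/2^d\rfloor\bmod2$. The \emph{level} of $z$ is the exponent of $2$ in $3z+1$; the integers of level $k$ form one residue class modulo $2^{k+1}$. Define a sequence $\xi$ over a finite alphabet $\mathcal A$ by
\[
 \xi_z=\bigl(z\bmod2,\ \lfloor z/2^{Kk}\rfloor\bmod2^K\bigr),\qquad k\text{ the level of }z .
\]
Let $m$ be a power of two and $\log_2m\leq d<K\log_2m$. If $s\in[0,m)$ has level $\lfloor d/K\rfloor$, then
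\begin{equation}\label{eq:read}
 \text{for $z\in m\Z$, the $d$th digit of $z$ is a function of $\xi_{z+s}$.}
\end{equation}
Every subword of $\xi$ recurs along a two-sided arithmetic progression. An interval of length $2^k$ contains one site of level at least $k$, and the symbols at its other sites are determined by its position modulo $2^{Kk}$. So $\xi$ has polynomial complexity.

Call a permutation $\pi$ of $\Z$ \emph{local} if, for some $\rho$, the displacement $\pi(z)-z$ is a function of $\xi[z-\rho,z+\rho]$. The inverse of a local permutation is local. By \eqref{eq:read}, knowledge of $z\bmod m$ and of the nearby symbols gives $z\bmod m^K$. Starting from $m=2$, we see that for each $k$ the residue $z\bmod2^k$ is determined by the symbols within a bounded distance of $z$.

The goal of this section is the following statement.

\begin{proposition}\label{prop:strategies}
There are a finite set $\mathcal E$ of local permutations, a finite alphabet $\Sigma$, and constants $c>0$, $n_0$, $M$ with the following property. For each $h$ and each cut $S$ there are $M$ strategies of length $h$ over $\Sigma$ with values in $\mathcal E$. For $n_0\leq n\leq t\leq h$ there is an index $j\leq M$, independent of $S$, such that the $j$th strategy satisfies:

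For every $u\in\Sigma^{t-n}$ and every $R\subseteq\Z$, with probability at least $1-2^{-cn}$ over uniform $v\in\Sigma^n$, there is $\omega\in\Z$ such that
\[
 1_R(\omega)\neq1_S(p(uv)\omega)\quad\text{and}\quad
 \operatorname{diam}\{p(uv')\omega:v'\text{ a prefix of }v\}\geq cn .
\]
\end{proposition}

The strategies will repeatedly shuffle pairs of particles and then carry the members of many pairs to opposite sides of $S$. This must happen on all scales at once, so the scales have to share one conveyor (the \emph{tape}) and one source of randomness (the \emph{port}). We arrange the scales in a hierarchy. Each layer uses the tape and the port, repairs the tape at a small relative cost, and hands both to the next layer.

\subsection{Gates and macros}
Let $m$ be a sufficiently large power of two. A \emph{lane} is a residue class modulo $m$, and \emph{block} $j$ is the interval $[mj,m(j+1))$. A \emph{gate} is a permutation of one of two kinds:
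\begin{enumerate}
\item[(G1)] the translation of one lane by $\pm m$;
\item[(G2)] the exchange of $z+r$ and $z+r'$ for all $z\in m\Z$ with $\xi_{z+s}\in\mathcal B$, where $r,r',s\in[0,m)$, $r\neq r'$ and $\mathcal B\subseteq\mathcal A$.
\end{enumerate}
Reserve $3K\log_2m$ \emph{scratch} lanes. A \emph{macro} is a word in gates which involves at most two lanes other than scratch lanes, and whose product preserves the union of the scratch lanes. Its \emph{effect} is the induced permutation of the remaining sites. A \emph{cube} is a subset of $m\Z$ obtained by prescribing some of the digits $d$ with $\log_2m\leq d<K\log_2m$.

\begin{lemma}\label{lem:macro}
Let $\Delta\geq m$.
\begin{enumerate}
\item[(a)] Let $I$ be a cube, $\mathcal B\subseteq\mathcal A$ and $|r|,|r'|,|s|\leq\Delta$. Suppose $I+r$ and $I+r'$ are disjoint and avoid the scratch lanes. The exchange of $z+r$ and $z+r'$ for all $z\in I$ with $\xi_{z+s}\in\mathcal B$ is the effect of a macro of length at most $\Delta$.
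\item[(b)] Let $P\in[m,m^K]$ be a power of two, and let $\psi$ be a $P$-periodic function on a nonscratch lane with values in $P\Z\cap[-\Delta,\Delta]$. The permutation $z\mapsto z+\psi(z)$ of this lane is the effect of a macro of length at most $\Delta+2P$.
\end{enumerate}
These macros involve only scratch lanes and the lanes named in the statement.
\end{lemma}

\begin{proof}
(a) First let $r,r'$ lie in different lanes. Conjugating by $O(\Delta/m)$ gates (G1), we may assume $r,r'\in[0,m)$. The condition on $z$ is a conjunction of $k\leq K\log_2m$ tests. By \eqref{eq:read}, exchanging two lanes in the blocks that pass a given digit test is one gate. For the test $\xi_{z+s}\in\mathcal B$ it is a gate conjugated by $O(\Delta/m)$ translations.

Take two disjoint chains of lanes $r_0,\ldots,r_k=r$ and $r'_0,\ldots,r'_k=r'$, all of them scratch except the last ones. For $l=1,\ldots,k$ in turn, exchange $r_{l-1}$ with $r_l$ and $r'_{l-1}$ with $r'_l$ in the blocks passing test $l$. Call the product $\pi$. In a block passing all tests, $\pi$ takes $r_0,r'_0$ to $r,r'$. In any other block it takes them to scratch lanes. So if $\sigma$ exchanges $r_0$ and $r'_0$ in every block, $\pi\sigma\pi^{-1}$ has the required effect. Its length is $O(\log m+\Delta/m)$.

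A \emph{spare} scratch lane, not used in the chains, may serve as the lane of $r'$ in this construction. When $r,r'$ lie in the same lane, use three exchanges with a spare lane, as in $(x\,y)=(x\,w)(y\,w)(x\,w)$. For large $m$ the length is at most $\Delta$.

(b) Exchange the lane with a spare lane. Translate the spare lane to the displacement $\min\psi$, and then step by step to $\max\psi$. For each class modulo $P$, at the moment when the displacement equals its value of $\psi$, exchange this class back by (a). This takes at most $1+3\Delta/m+(P/m)m$ gates.
\end{proof}

\subsection{Rounds}
Fix a cut $S$ and a large power of two $m_0$. How large $m_0$ must be does not depend on $S$. Put
\[
 \kappa=128,\qquad m_{i+1}=m_i^{120},\qquad \tau_i=m_i^{10}.
\]
Lanes, blocks and gates \emph{of order $i$} are those for the modulus $m_i$. The lanes of order $i$ will be divided into five types: the \emph{tape} lanes, whose union is $\kappa\Z$; two \emph{port} lanes; the scratch lanes; the \emph{dirty} lanes; and the \emph{free} lanes. There are no dirty lanes of order $0$, and the types of order $0$ are chosen independently of $S$.

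A \emph{run} of order $i$ has a sign and bits $b_0,\ldots,b_{\tau_i-1}$. It translates the tape by $\pm\kappa\tau_i$, exchanges the two port sites of block $j$ exactly when $b_{j\bmod\tau_i}=1$, and fixes the scratch and free sites. A \emph{round} of order $i$ is a list consisting of at most $m_i^3$ gates, one run, and at most $m_i^3$ further gates, where no gate involves a dirty lane. It defines a permutation of the sites that are not dirty. Rounds of order $0$ are called \emph{steps}. There are finitely many steps, and they are local permutations.

\begin{lemma}\label{lem:rounds}
For each $i$ there are a division of the lanes into types, an integer $t_i\in[\tau_i/\tau_0,\,2\tau_i/\tau_0]$, and a rule as follows. Given the gates and the sign of a round of order $i$, the rule reads $t_i$ letters from $\{0,1\}^{\tau_0}$ and responds to each with a step, in such a way that:
\begin{enumerate}
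\item On the sites that are not dirty, the product of the steps agrees with the given round. The bits of its run are $\tau_i$ of the bits read, taken from distinct fixed places.
\item After any number of steps, there are an initial segment of the round and a union $E$ of lanes, of density at most $2\sum_{j<i}1/m_j$, such that each free site outside $E$ holds the particle which that segment would put there.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$ take $t_0=1$. We now express a round of order $i+1$ as a sequence of rounds of order $i$. Terms without a stated order refer to order $i$. Write
\[
 m=m_i,\qquad\tau=\tau_i,\qquad P=m_{i+1}=\tau^{12},\qquad\Theta=\tau_{i+1}/\tau=\tau^{119}.
\]

\smallskip
\emph{The window and the new types.} A function on $\Z$ whose increment from $z$ to $z+1$ is $1$ for $z\in S$ and $-1$ otherwise has a minimum, say at $o_S$. For every $\ell$, at least half of $[o_S,o_S+\ell)$ lies in $S$, and at least half of $[o_S-\ell,o_S)$ lies outside $S$. Let $o$ be a multiple of $m\tau$ nearest to $o_S$, and put
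\[
 W=[o-8\kappa\tau^5,\,o+8\kappa\tau^5).
\]
The dirty sites of order $i+1$ are the dirty, port and scratch sites of order $i$, together with the sites of $W+P\Z$ not on the tape. Choose the new port and scratch lanes among the remaining lanes off the tape, and declare the rest free. Order $j$ contributes a density of $O(m_j^{-1}\log m_j)$, so at every order
\begin{equation}\label{eq:density}
 \text{the sites that are neither free nor on the tape have density at most }m_0^{-1/2}.
\end{equation}

\smallskip
\emph{The schedule.} Two runs of opposite signs cancel, except on the port. A \emph{pause} is a sequence of such pairs of rounds, with at most one gate, at the end, in each pair. A pause of $2k$ rounds can execute any word of at most $k$ gates not involving the port.

The round of order $i+1$ consists of an opening pause, a main phase and a closing pause. The main phase has $\Theta$ \emph{main rounds}, all with the given sign, and a pause of $2\tau^2$ rounds after every $\tau^3$ main rounds. The opening and closing pauses each last $1/m$ times as long as the main phase. Thus
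\[
 t_{i+1}=\Theta\,(1+2/\tau)(1+2/m)\,t_i ,
\]
which gives the bounds on $t_i$. The two lists of gates of order $i+1$ are executed at the start of the opening pause and at the end of the closing pause. By Lemma \ref{lem:macro}, each of these gates is the effect of a macro of length at most $3P$.

\smallskip
\emph{The new port.} Fix two free lanes. Let $V\subseteq[0,P)$ be the interval of length $m\tau$ starting at $(o+7\kappa\tau^5)\bmod P$. In the opening pause, for every $j$, exchange the two new port sites in $[Pj,P(j+1))$ with the sites of the fixed lanes in the $(j\bmod\tau)$th block of $Pj+V$. This takes $2\tau$ macros of length at most $P$. Do the same again in the closing pause.

Number the main rounds by $k\in[0,\Theta)$. In round $k$, both before and after the run, exchange the fixed lanes with the port throughout $Pj+V$, for all $j$ with $\lfloor j/\tau\rfloor\equiv k\pmod\Theta$. The blocks concerned are given by a cube, since $P\tau\Theta=m^{1320}\leq m^K$. As a result, the $j$th pair of new port sites is exchanged according to bit $j\bmod\tau$ of main round $\lfloor j/\tau\rfloor\bmod\Theta$. These are distinct bits for distinct $j$ modulo $\tau\Theta=\tau_{i+1}$, as required.

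\smallskip
\emph{The cycles.} The next operations are the purpose of the construction. They are performed for every \emph{scale} $N=1024^k\tau^3\leq\tau^4$, $k\geq0$. We describe them near $o$, and they are copied with period $P$. Put $\ell=\kappa\tau N$ and
\[
 Z=[o-3\ell,\,o-2\ell),\qquad Z'=[o-\ell,\,o-\ell/16)\cup[o+\ell/16,\,o+\ell).
\]
If the sign is negative, use $Z=[o+2\ell,o+3\ell)$ instead. A tape site $z$ is \emph{usable} if $z+1$ and $z+2$ are free. The \emph{buffers} are the sites $z+1,z+2$ for usable $z\in Z$, and $z+2$ for usable $z\in Z'$. A site is \emph{eligible} if it is free and not congruent to $1$ or $2$ modulo $\kappa$. Usability and eligibility depend only on the lane.

Divide the main phase into \emph{cycles} of $128N$ main rounds, with their pauses. In each cycle do the following, numbering its main rounds from $1$. Exchanges with the tape come last in a round.
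\begin{enumerate}
\item[(i)] For all usable $z\in Z$, exchange $z$ with $z+1$ in round $N$, and $z$ with $z+2$ in round $2N$. The particles then at $z+1$ and $z+2$ form a \emph{pair}.
\item[(ii)] Divide the usable sites of $Z$ into at most $N$ groups, each the intersection of a lane with an interval $[km\tau,(k+1)m\tau)$. Give each group one of the rounds $2N+1,\ldots,3N$. In that round, before and after the run, exchange $z+1,z+2$ with the port sites of their block, for all $z$ in the group. Each pair is thereby transposed or not according to its own bit.
\item[(iii)] In round $3N$ exchange $z$ with $z+2$ for all usable $z\in Z$. In each pair one particle now \emph{rests} at $z+1$, and the other \emph{flies} on the tape.
\item[(iv)] Take the first of the rounds $3N+1,\ldots,8N$ for which there is $e\in[0,\kappa\tau)$ with this property: after the run, at least $\ell/(80\kappa)$ flying particles are at sites $z\in Z'$ such that $z+e$ is eligible and is separated by $S$ from the site of the resting partner. In that round exchange $z$ with $z+2$ for all usable $z\in Z'$.
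\item[(v)] In the pause after round $8N$, exchange $z+2$ with $z+e$ for all usable $z\in Z'$ with $z+e$ eligible. Repeat this exchange in the last pause of the cycle.
\end{enumerate}
The condition in (iv) can be checked before the round begins, since the motion of the tape does not depend on the bits. The effects of (i)--(v) are supported at distances between $\ell/32$ and $4\ell$ from $o+P\Z$. These regions are disjoint for different scales, and they miss $V+P\Z$. In particular, the tape runs undisturbed into $Z$ during (i), so
\begin{equation}\label{eq:travel}
 \text{each particle of a pair has traveled a distance $\ell$ during (i).}
\end{equation}

We check that the round in (iv) exists. By \eqref{eq:density} there are $\nu\geq\ell/(2\kappa)$ pairs. Suppose no round qualifies. The flying particles stay within distance $3\ell$ of $o$, so they can leave the tape only for the buffers of smaller scales. There are at most $12\ell/(1024\kappa)\leq\nu/10$ of these near $o$, and a particle returns from a buffer to the tape site it left. In $5N$ main rounds the flying particles therefore miss at most $N\nu/2$ runs in total, and at least $\nu/2$ of them miss at most $N$ runs. Each of these visits all sites of $Z'$ in its class modulo $\kappa\tau$. Hence every $y$ with $[y-\kappa\tau,y]\subseteq Z'$ has the form $z+e$, with $z\in Z'$ visited by this particle and $e\in[0,\kappa\tau)$. By the choice of $o$ and by \eqref{eq:density}, the number of such $y$ that are eligible and lie in $S$ is at least
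\[
 \ell/2-m\tau-\ell/16-\kappa\tau-3\ell/\kappa-m_0^{-1/2}\ell\ \geq\ \ell/4,
\]
and the same bound holds for those outside $S$. There are $5N\kappa\tau=5\ell$ choices of a round and an offset $e$. One of them serves at least $(\nu/2)(\ell/4)/(5\ell)\geq\ell/(80\kappa)$ particles, a contradiction.

There are $O(\log m)$ scales. Within a lane, each of $Z+P\Z$ and $Z'+P\Z$ is a disjoint union of $O(\log m)$ translated cubes. By Lemma \ref{lem:macro}, a main round needs $O(m^2\log^2m)\leq m^3$ gates, and a pause in the main phase needs $O(m\tau\log^2m)\leq\tau^2$ gates.

\smallskip
\emph{Repairing the tape.} Let $\mathcal M$ be the $P$-periodic set formed by the tape and all the buffers. The main phase induces a permutation of $\mathcal M$. It commutes with translation by $P$, because the bits of a run repeat with period $m\tau$, which divides $P$. A particle stays off the tape for at most two cycles at a time, that is, at most $256\tau^4$ main rounds, and it then takes part in at least one run. Crossing a copy of $W$ takes $16\tau^4$ runs, so the particle misses $O(\tau^8)$ runs in each copy. It meets $O(\tau\Theta/P)$ copies. Its total displacement therefore differs from $\pm\kappa\tau\Theta$ by $O(\tau^{10}\Theta/P)=O(\Theta/\tau^2)$.

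At the start of the closing pause we apply the permutation of $\mathcal M$ that corrects all these displacements to $\pm\kappa\tau\Theta=\pm\kappa\tau_{i+1}$. It is known from the bits already read. It is the product of a periodic permutation within the intervals $[Pj,P(j+1))$ and a translation of each class modulo $P$ by a multiple of $P$ of size at most $\Theta/\tau$. By Lemma \ref{lem:macro} it takes at most $P^2+m(\Theta/\tau+2P)$ gates, in macros whose effects are supported on $\mathcal M$. The opening and closing pauses each have room for $\Theta/(2m)$ gates, which is enough:
\[
 3P^4+2\tau P+P^2+m(\Theta/\tau+2P)\leq\Theta/(2m).
\]

\smallskip
\emph{Verification.} The tape and the new port behave as in a run of order $i+1$. The free and scratch sites of order $i+1$ are fixed by every run, and by the effect of every macro other than those representing gates of order $i+1$. This proves (1).

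For (2), apply the inductive hypothesis to the current round of order $i$. If the resulting segment of the list of all operations ends inside a macro, add the (at most two) nonscratch lanes of this macro to $E$, and cut the segment back to the beginning of the macro. We obtain:
\begin{equation}\label{eq:quiet}
 \parbox{0.82\textwidth}{At each moment there is a union $E$ of lanes of order $i$, of density at most $2\sum_{j\leq i}1/m_j\leq4/m_0$, such that each free site of order $i$ outside $E$ holds the particle put there by the completed macros and runs.}
\end{equation}
Restricting \eqref{eq:quiet} to the free sites of order $i+1$ gives (2).
\end{proof}

\subsection{The effect of a cycle}
Call a moment \emph{ripe} for a cycle if it lies after the first pause mentioned in (v) and before the second.

\begin{lemma}\label{lem:ripe}
Fix a cycle with parameter $\ell$, a ripe moment, the letters read before the cycle, and a coloring of the particles by $0$ and $1$. Let the subsequent letters be independent and uniform. The probability that at this moment every particle of every pair has color $1_S(z)$, where $z$ is its site, is at most $2^{-\ell/(800\kappa)}$.
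\end{lemma}

\begin{proof}
Condition on the letters read up to the end of (i). This determines the pairs, and the number $s$ of pairs whose members have different colors. Suppose the event occurs. The set $E$ in \eqref{eq:quiet} has at most $32\ell/m_0\leq\ell/(400\kappa)$ sites in $[o-4\ell,o+4\ell)$. By (iv) and (v), at least $\ell/(80\kappa)-\ell/(400\kappa)$ pairs are then separated by $S$, so $s\geq\ell/(100\kappa)$. Moreover, in all but at most $\ell/(400\kappa)\leq s/4$ pairs, the resting particle is at its site $z+1$ and so has color $1_S(z+1)$. For a pair with two colors, this prescribes the bit used in (ii). Thus at least $3s/4$ of $s$ independent uniform bits take values fixed in advance. By Hoeffding's inequality this has probability at most $\exp(-s/8)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strategies}]
Fix a large integer $L_0$, and carry out the construction for each of the values $m_0=2^{kL_0}$, $10\leq k<1200$. Let $\mathcal E$ consist of all the corresponding steps. Let $\Sigma=\{0,1\}^{\tau_0}$ for the largest $\tau_0$; the other constructions ignore the extra bits.

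Given $h$ and $m_0$, choose $I$ with $\tau_I>h$. Execute an infinite sequence of rounds of order $I$, with positive sign and no gates. Consider the durations $t_1,\ldots,t_I$, together with the durations
\[
 d=128N(1+2/\tau_i)\,t_i
\]
of the cycles built from rounds of order $i<I$. In increasing order, each is divisible by $128$ times the preceding one. Each round and each cycle begins at a multiple of its duration. Let $\theta$ be a quarter of the sum of all these durations. Then $\theta\bmod d\in[0.25d,\,0.26d]$ for each duration $d$. We define three strategies by feeding in $0$, $\theta$ or $2\theta$ fixed letters before the actual input begins. In total there are $M=3\cdot1190$ strategies, and their timing does not depend on $S$.

Let $n_0\leq n\leq t\leq h$, with $n_0$ large. Consecutive numbers of the form $k\cdot120^i$ have ratio at most $1.1$. So there are $m_0$ and $i<I$ with $\tau_i^{4.2}\leq n\leq\tau_i^{4.8}$. The cycle durations for this $i$ range, with ratio $1024$, from a bounded multiple of $\tau_i^4$ to at least $\tau_i^5/(8\tau_0)$. One of them satisfies $d\leq n<1024d$. For this scale, $\ell\geq d/4>n/4096$.

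A moment fails to be ripe for a cycle of this scale only if it lies in a certain arc of length less than $t_{i+1}/8$ modulo $t_{i+1}$ (the opening and closing pauses), or in a certain arc of length less than $d/8$ modulo $d$. Each arc contains at most one of $t$, $t+\theta$, $t+2\theta$. So for one of the three strategies, time $t$ is ripe for a cycle, and this cycle began after time $t-n$. Color the particle that is at $\omega$ when the actual input begins by $1_R(\omega)$. Lemma \ref{lem:ripe} and \eqref{eq:travel} give the proposition with $c=1/(4096\cdot800\kappa)$.
\end{proof}

\section{An example of rank at least three}\label{sec:three}

Let $X_\xi$ be the orbit closure of $\xi$, let $Y\subseteq\{0,1\}^{\Z}$ be a Sturmian subshift, and let $T$ denote the shift on either of them and on $\Omega=X_\xi\times Y$. In any point of $X_\xi$, each subword of $\xi$ occurs along a two-sided arithmetic progression, and all nonzero powers of the shift on $Y$ are minimal. Hence $\Omega$ is a minimal aperiodic subshift. It has polynomial complexity.

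Let $F$ be the field with $q=2^{28}$ elements. The coordinates $y\mapsto y_j$ are linearly independent over $F$ as functions on $Y$, since a linear recurrence would make $Y$ finite. Let $D\geq1$ bound the displacements of the permutations in $\mathcal E$. For $\pi\in\mathcal E$ write $\pi(z)=z+c_\pi(T^z\xi)$, with $c_\pi$ continuous on $X_\xi$. For $b\in F^{[-D,D]}$ define a homeomorphism of $\Omega\times F$ by
\[
 [\pi,b](x,y,f)=\Bigl(T^{c_\pi(x)}x,\ T^{c_\pi(x)}y,\ f+\sum_{|j|\leq D}b_jy_j\Bigr).
\]
Let $\Gamma$ be the group generated by these finitely many elements. For $g\in\Gamma$ and $z\in\Z$ there are a unique site $gz$ and a unique finitely supported vector $\phi=\phi(g,z)\in F^{\Z}$ such that
\[
 g(T^z\xi,T^zy,f)=\Bigl(T^{gz}\xi,\ T^{gz}y,\ f+\sum_j\phi_jy_j\Bigr)\qquad(y\in Y,\ f\in F).
\]
This defines an action on $\Z$, in which $[\pi,b]$ acts as $\pi$. We have $\phi(gk,z)=\phi(g,kz)+\phi(k,z)$, and $\phi([\pi,b],z)$ is the vector $b$ placed on $[z-D,z+D]$.

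For a label set $B\subseteq\Gamma$ and a finite interval $J$ containing $z$ and $z'$, put
\[
 \Phi_B(z,z',J)=\{\phi(g,z):g\in B,\ gz=z',\ \operatorname{supp}\phi(g,z)\subseteq J\}.
\]

\begin{lemma}\label{lem:cut}
If $B\tarrow\{1\}$, there is a cut $S$ such that $|\Phi_B(z,z',J)|<q^{|J|/2}$ whenever $S$ separates $z,z'\in J$.
\end{lemma}

\begin{proof}
Join distinct sites $z,z'$ if $|\Phi_B(z,z',J)|\geq q^{|J|/2}$ for some interval $J$ containing both. This relation is symmetric because $B$ is, and the edges have bounded length because $B$ is finite. If all components are finite, the union of those meeting $\Nzero$ is the required cut.

Otherwise there is an infinite path $z_0,z_1,\ldots$ of distinct sites. Choose intervals $J_t\ni z_{t-1},z_t$ and sets $B_t\subseteq B$ with $|B_t|\geq q^{|J_t|/2}$, whose elements take $z_{t-1}$ to $z_t$ and have distinct vectors $\phi(\cdot,z_{t-1})$ supported in $J_t$. Over an alphabet of size $|B|!$, take the strategy whose $t$th label depends only on the $t$th letter and is uniform on $B_t$.

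Fix words $u,w$ and let $v$ be a uniform word of length $n$. The intervals $J_t$ with $|u|<t\leq|u|+n$ cover at least $n$ sites. A minimal subcover splits into two families of disjoint intervals, and one of these families has total length at least $n/2$. Given the labels at all other times, the vector $\phi(p(uv),z_0)$ determines the labels at the times in this family. So $p(uv)=p(uw)$ has probability at most $q^{-n/4}\leq100^{-n}$. By Lemma \ref{lem:selection}, $B\not\tarrow\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take the constants of Proposition \ref{prop:strategies}, with $n_0\geq2/c$. Fix an integer $M'\geq14/c$, and let $G=\Gamma^{MM'}$, with factors indexed by the pairs $(j,k)$, $j\leq M$, $k\leq M'$. Let $A$ be a label set containing all tuples of generators $[\pi,b]$. We show that there is no chain $A^{n_0}\tarrow B\tarrow\{1\}$.

Suppose $B\tarrow\{1\}$. Labelings lift along the projections, so each projection $B_{jk}$ of $B$ satisfies $B_{jk}\tarrow\{1\}$. Let $S_{jk}$ be the cut given by Lemma \ref{lem:cut}. Given $h$, define a strategy with values in $A$ whose letters have independent components for the different factors. In factor $(j,k)$, the permutation $\pi$ is chosen by the $j$th strategy of Proposition \ref{prop:strategies} for the cut $S_{jk}$, and the vector $b$ is a further independent uniform component of the letter.

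Let $u,v,w,n$ be as in Lemma \ref{lem:selection}, and let $j$ be the index associated with $n$ and $t=|u|+n$. We work in a factor $(j,k)$, and put $g=p(uv)p(uw)^{-1}$. Condition on the permutations along $w$, and apply Proposition \ref{prop:strategies} with $R=p(uw)^{-1}S_{jk}$. With probability at least $1-2^{-cn}$ there is $\omega$ such that $S_{jk}$ separates $z=p(uw)\omega$ from $z'=p(uv)\omega$, and the trajectory of $\omega$ along $v$ has diameter at least $cn$.

Now condition on the permutations along both $v$ and $w$, and fix such an $\omega$. The vector
\[
 \phi(g,z)=\phi(p(uv),\omega)-\phi(p(uw),\omega)
\]
is a signed sum of independent uniform vectors, placed on the intervals of radius $D$ about the positions of the particle before each step of $v$ and of $w$. The two trajectories start at the same site and have steps at most $D$. So these intervals cover an interval $J\ni z,z'$ with $|J|\geq cn$, and $\phi(g,z)$ is uniform on $F^J$. If $g\in B_{jk}$, this vector lies in $\Phi_{B_{jk}}(z,z',J)$, which has probability less than $q^{-|J|/2}$. Altogether
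\[
 \Pr[\,g\in B_{jk}\,]\leq2^{-cn}+q^{-cn/2}\leq2^{-cn/2}.
\]
These events are independent for the $M'$ values of $k$. Hence in $G$ we have $p(uv)p(uw)^{-1}\in B$ with probability at most $2^{-7n}\leq100^{-n}$. By Lemma \ref{lem:selection}, $A^{n_0}\not\tarrow B$. Thus $\crk(G)\geq3$.

Let $(X,T)$ be the tower of constant height $2qMM'$ over $\Omega$: the map moves each level to the next, and the top level to the bottom one by the shift. It is conjugate to a minimal aperiodic subshift of polynomial complexity. Regard $X$ as $2MM'$ copies of $\Omega\times F$. Then $[[T]]$ contains $G\times G$ and an involution exchanging the two factors. So $[[T]]'$ contains $(g,g^{-1})$ for all $g\in G$. These elements generate a subgroup that maps onto $G$, and therefore $\crk([[T]]')\geq3$.
\end{proof}

\section{Collision rank and amenability}\label{sec:properties}

Groups with a nonabelian free subgroup have infinite collision rank \cite[Proposition 6.4]{K1}. Lemma \ref{lem:selection} extends this to all nonamenable groups.

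\begin{proposition}\label{prop:amenable}
Every group of finite collision rank is amenable.
\end{proposition}

\begin{proof}
Let $\lambda$ be the left regular representation. Call a label set \emph{expanding} if it supports a probability measure $\mu$ with rational values and $\|\lambda(\mu)\|\leq1/100$. The set $\{1\}$ is not expanding. By Kesten's theorem \cite{Ke}, in a nonamenable group the uniform measure on some label set has norm less than one, so a power of this set is expanding. It suffices to show that if $A$ is expanding and $A\tarrow B$, then $B$ is expanding.

Apply Lemma \ref{lem:selection}, with $n_0=1$, to independent labels of law $\mu$. There must be $n\geq n'\geq1$ such that $\nu=\mu^{*n}*\check\mu^{*n'}$ satisfies $\nu(B)>100^{-n}$, where $\check\mu(g)=\mu(g^{-1})$. The normalized restriction $\mu'$ of $\nu$ to $B$ satisfies $0\leq\mu'\leq100^n\nu$. Hence $\|\lambda(\mu')\|\leq100^n\|\lambda(\nu)\|\leq100^{-n'}$.
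\end{proof}

The converse fails, by the following adaptation of the descent in \cite[Lemma 6.3]{K1}. We use Baumslag's theorem \cite{Ba}: in a free solvable group of derived length $d$, elements that are linearly independent in the abelianization form a basis of a subgroup that is free in the variety of solvable groups of derived length at most $d$. Call a basis of such a subgroup a \emph{$d$-free family}.

\begin{proposition}\label{prop:solvable}
The free solvable group of derived length $d$ and countably infinite rank has collision rank $d$. The direct sum of these groups over all $d$ is amenable and has infinite collision rank.
\end{proposition}

\begin{proof}
Only the lower bound needs proof. Let $k\geq2$, and suppose that $A\tarrow B$ and that $A$ contains a $k$-free family of size $6r$, generating a subgroup $H$. Divide the family into triples $C_1,\ldots,C_{2r}$. Distinct positive words in a triple are distinct modulo $H''$, because the lamplighter group is metabelian and contains a free monoid of rank three. Label a tree by $C_i$, giving distinct labels to the edges from each vertex to its children. The collision yields $g_i\in B\cap\langle C_i\rangle$ with $g_i\notin H''$.

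Either $r$ of the $g_i$ lie outside $H'$, or $r$ of them lie in $H'$. The retractions $H\to\langle C_i\rangle$ show that these $r$ elements are linearly independent in the free abelian group $H/H'$ or $H'/H''$, respectively. The group $H'$ is free solvable of derived length $k-1$. So $B$ contains a family of size $r$ that is $k$-free or $(k-1)$-free. If $A_0$ contains a $d$-free family of size $6^{d-1}$, it follows that no chain from $A_0$ reaches $\{1\}$ in $d-1$ steps.
\end{proof}

\end{document}
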